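\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{mathpartir}
\usepackage{tikz-cd}

\newcommand\T{\mathsf{Top}}
\newcommand\nil{\mathrm{nil}}
\newcommand\dom{\mathrm{dom}}
\newcommand\fv{\mathrm{fv}}
\newcommand\pv{~\mathrm{prevalid}}
\newcommand\tri{\vartriangleleft}
\newcommand\re{\xrightarrow{\equiv}}
\newcommand\rs{\xrightarrow{\leq}}
\newcommand\rx{\xrightarrow{\tri}}
\newcommand\rc{\rightarrowtail}
\newcommand\mv{\rightsquigarrow}
\newcommand\cas[3]{#1[#2\backslash#3]}
\newcommand\hide[2]{#1{-}#2}
\newcommand\low[2]{#1{\downarrow}#2}

\nolinenumbers
\hideLIPIcs

\title{A short proof of transitivity elimination for Machine-Based Pure Subtype Systems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of transitivity elimination for MPSS}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{Pure subtype systems, commutation, transitivity elimination}

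\begin{document}
\maketitle

\begin{abstract}
  Pure Subtype Systems have one syntax for terms and types, and use subtyping in place of
  typing. Pasquale and Garc\'ia-P\'erez gave a machine-based version, MPSS. Their main
  result is that its equivalence and subtyping reductions strongly commute, so that
  transitivity of subtyping is admissible. Their argument consists of two long inductions
  supported by three substitution lemmas.

  In this paper we obtain strong commutation and the diamond property together, from one
  induction with four non-trivial cases and one substitution lemma. We keep the rules of
  MPSS, the single steps that close each diagram, and the generality over contexts and
  stacks. The induction follows the moves of the underlying machine, which we make
  terminate by giving each operand a rank. This also justifies a recursive call that the
  original induction does not cover.
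\end{abstract}

\section{Introduction}

In Hutchins' Pure Subtype Systems (PSS) \cite{Hut10}, any term can serve as a type, and an
abstraction $\lambda x{\leq}t.u$ accepts the subtypes of $t$. Dependent types and bounded
quantification thus come from a single construct. A syntactic proof of type safety has to
invert subtyping between abstractions, and for that it has to eliminate transitivity.

Subtyping can be presented by two reductions: $u\leq t$ holds when a sequence of subtyping
steps from $u$ meets a sequence of equivalence steps from $t$. This relation is transitive
as soon as the following diagram can always be completed.
\begin{center}
  \begin{tikzcd}
    t_2 \arrow[r, dashed, "\equiv"] & t_3 \\
    t_0 \arrow[r, "\equiv"] \arrow[u, "\leq"] & t_1 \arrow[u, dashed, "\leq"']
  \end{tikzcd}
\end{center}
Hutchins left commutation open. Pasquale and Garc\'ia-P\'erez \cite{PG26} introduced
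Machine-Based PSS (MPSS), whose reductions carry a stack of operands as in Krivine's machine
\cite{Kri07}, and this diagram for MPSS is their main result. They first treat the diamond
property of equivalence reduction, and then commutation in a second induction. Trivial
cases aside, they examine fifteen pairs of rules and use three substitution lemmas.

We give a shorter, self-contained proof. Its ingredients are as follows.
\begin{itemize}
\item One statement covers both diagrams. A congruence rule for subtyping acts like the
  corresponding rule for equivalence, except that it leaves the operand or the annotation
  alone. The two reductions can therefore share their cases and their substitution lemma.
\item Both edges of a diagram are read in one context, part of which is hidden from each.
  All the ways of reducing a redex then fall under one case, and we never have to inspect
  a derivation returned by the induction hypothesis.
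\item The induction is on the moves of the machine, so either derivation may be replaced by
  a larger one. Well-foundedness follows from a brief reducibility argument. This is our
  only lemma with no counterpart in \cite{PG26}, where it fills a gap.
\end{itemize}

Section~\ref{sec:mpss} recalls MPSS, and Section~\ref{sec:trans} states the results and
explains the method. Sections~\ref{sec:related} to~\ref{sec:conclusion} contain related
work, future work and a conclusion. Appendix~\ref{app:main} proves the results of the text,
using two structural lemmas proved in Appendix~\ref{app:aux}.

\section{Machine-Based Pure Subtype Systems}
\label{sec:mpss}

The definitions in this section are those of \cite{PG26}. Terms, contexts and stacks are
\[
  t,u,v,a,\alpha ::= x \mid \T \mid \lambda x{\leq}t.u \mid u\,v
  \qquad
  \Gamma ::= \varepsilon \mid \Gamma,x{\leq}t \mid \Gamma,x{\equiv}\alpha
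  \qquad
  s ::= \nil \mid \alpha::s .
\]
Terms are taken up to renaming of bound variables, and $\cas{u}{x}{v}$ is capture-avoiding
substitution. A binder is always opened with a variable that is fresh for everything at
hand, and a context annotates each variable at most once. We call $x{\equiv}\alpha$ a
\emph{definition}. The symbol $\tri$ stands for $\equiv$ or $\leq$.

The \emph{entries} of an \emph{extended context} $\Gamma;s$ are the terms in the annotations
of $\Gamma$ and the elements of $s$. It is \emph{prevalid} if the free variables of each
entry of $\Gamma$ are annotated to the left of that entry, and
$\fv(s)\subseteq\dom(\Gamma)$. Figure~\ref{fig:rules} defines equivalence reduction $\re$
and subtyping reduction $\rs$.

\begin{figure}[ht]
  \begin{mathpar}
    \inferrule*[right=Me-Var]{\Gamma;s\pv}{\Gamma;s\vdash x\re x}
    \and
    \inferrule*[right=Me-Top]{\Gamma;s\pv}{\Gamma;s\vdash \T\re\T}
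    \and
    \inferrule*[right=Me-TAp]{\Gamma;s\pv}{\Gamma;s\vdash \T\,u\re\T}
    \and
    \inferrule*[right=Me-Pro]
    {\Gamma;s\pv \\ x{\equiv}\alpha\in\Gamma \\ \Gamma;s\vdash\alpha\re\alpha'}
    {\Gamma;s\vdash x\re\alpha'}
    \and
    \inferrule*[right=Me-App]
    {\Gamma;v::s\vdash u\re u' \\ \Gamma;\nil\vdash v\re v'}
    {\Gamma;s\vdash u\,v\re u'\,v'}
    \and
    \inferrule*[right=Me-Bet]
    {\Gamma;s\vdash u\re u' \\ \Gamma;\nil\vdash v\re v'}
    {\Gamma;s\vdash(\lambda x{\leq}t.u)\,v\re\cas{u'}{x}{v'}}
    \and
    \inferrule*[right=Me-Fun]
    {\Gamma;\nil\vdash t\re t' \\ \Gamma,x{\leq}t;\nil\vdash u\re u'}
    {\Gamma;\nil\vdash\lambda x{\leq}t.u\re\lambda x{\leq}t'.u'}
    \and
    \inferrule*[right=Me-FOp]
    {\Gamma;\nil\vdash t\re t' \\ \Gamma,x{\equiv}\alpha;s\vdash u\re u'}
    {\Gamma;\alpha::s\vdash\lambda x{\leq}t.u\re\lambda x{\leq}t'.u'}
  \end{mathpar}
  \begin{mathpar}
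    \inferrule*[right=Ms-Pro]{\Gamma;s\pv \\ x{\leq}t\in\Gamma}{\Gamma;s\vdash x\rs t}
    \and
    \inferrule*[right=Ms-Top]{\Gamma;s\pv}{\Gamma;s\vdash u\rs\T}
    \and
    \inferrule*[right=Ms-Equ]{\Gamma;s\pv \\ \Gamma;s\vdash u\re v}{\Gamma;s\vdash u\rs v}
    \and
    \inferrule*[right=Ms-App]{\Gamma;v::s\vdash u\rs u'}{\Gamma;s\vdash u\,v\rs u'\,v}
    \and
    \inferrule*[right=Ms-Fun]
    {\Gamma,x{\leq}t;\nil\vdash u\rs u'}
    {\Gamma;\nil\vdash\lambda x{\leq}t.u\rs\lambda x{\leq}t.u'}
    \and
    \inferrule*[right=Ms-FOp]
    {\Gamma,x{\equiv}\alpha;s\vdash u\rs u'}
    {\Gamma;\alpha::s\vdash\lambda x{\leq}t.u\rs\lambda x{\leq}t.u'}
  \end{mathpar}
  \caption{The two reductions of MPSS}
  \label{fig:rules}
\end{figure}

We write $\Gamma;s\vdash u\leq t$ if some term is reached from $u$ by one or more subtyping
steps and from $t$ by one or more equivalence steps, all in $\Gamma;s$. The transitive
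closure of this relation is written $\leq^*$.

\section{Transitivity elimination}
\label{sec:trans}

Extended contexts reduce by the following rules, the first of which is implicit in
\cite{PG26}.
\begin{mathpar}
  \inferrule{ }{\varepsilon;\nil\rc\varepsilon;\nil}
  \and
  \inferrule{\Gamma;s\rc\Gamma';s' \\ \Gamma;\nil\vdash t\re t'}
  {\Gamma,x{\tri}t;s\rc\Gamma',x{\tri}t';s'}
  \and
  \inferrule{\Gamma;s\rc\Gamma';s' \\ \Gamma;\nil\vdash\alpha\re\alpha'}
  {\Gamma;\alpha::s\rc\Gamma';\alpha'::s'}
\end{mathpar}
We prove the next three statements, which carry the same numbers in \cite{PG26}.

\begin{lemma}[Strong commutation]
  \label{lem:comm}
  If $\Gamma;s\vdash t_0\re t_1$, $\Gamma;s\vdash t_0\rs t_2$ and
  $\Gamma;s\rc\Gamma_1;s_1$, then there is $t_3$ with $\Gamma_1;s_1\vdash t_1\rs t_3$ and
  $\Gamma;s\vdash t_2\re t_3$.
\end{lemma}

\begin{lemma}[Diamond property]
  \label{lem:diamond}
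  If $\Gamma;s\vdash t_0\re t_i$ and $\Gamma;s\rc\Gamma_i;s_i$ for $i=1,2$, then there is
  $t_3$ with $\Gamma_i;s_i\vdash t_i\re t_3$ for $i=1,2$.
\end{lemma}

\begin{theorem}[Transitivity elimination]
  \label{thm:trans}
  If $\Gamma;s\vdash u\leq^* v$, then $\Gamma;s\vdash u\leq v$.
\end{theorem}

In \cite{PG26}, Lemma~\ref{lem:diamond} has a further clause that serves its own induction.
That clause is false as stated (see Section~\ref{sec:related}), and we do not need it.

\paragraph*{Ranks}
Suppose that $x{\equiv}\alpha\in\Gamma$, that one edge is $x\re x$, and that the other is
$x\re t_2$ with premise $\alpha\re t_2$. To close the diagram we must join $t_2$ with the
definition $\alpha_1$ of $x$ in $\Gamma_1$. In this new problem the term has grown from $x$
to $\alpha$, and the first derivation has grown from an axiom to a derivation of
$\alpha\re\alpha_1$. What has happened is a move of the machine, so we induct on moves.

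Fix a natural number $N$. In a \emph{ranked} extended context, each stack element and each
definition carries a natural number, its \emph{rank}, written $\alpha^k$. The stack
$\low{s}{k}$ is $s$ with every rank above $k$ lowered to $k$. A \emph{configuration}
$(\Gamma;s;t)$ is a ranked extended context with a term, and the \emph{moves} are
\[
  \begin{array}{r@{\;\mv\;}l@{\qquad}r@{\;\mv\;}l}
    (\Gamma;s;u\,v) & (\Gamma;v^N{::}s;u) &
    (\Gamma;s;u\,v) & (\Gamma;\nil;v) \\
    (\Gamma;\nil;\lambda x{\leq}a.u) & (\Gamma,x{\leq}a;\nil;u) &
    (\Gamma;s;\lambda x{\leq}a.u) & (\Gamma;\nil;a) \\
    (\Gamma;\alpha^k{::}s;\lambda x{\leq}a.u) & (\Gamma,x{\equiv}\alpha^k;s;u) &
    (\Gamma;s;x) & (\Gamma;\low{s}{k};\alpha),
  \end{array}
\]
where the last move requires $x{\equiv}\alpha^{k+1}\in\Gamma$. A configuration
\emph{terminates} if no infinite sequence of moves starts from it.

For example, let $\omega=\lambda x{\leq}\T.x\,x$. Without ranks the machine runs forever on
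$\omega\,\omega$. With ranks, the same run creates the definitions $x_1{\equiv}\omega^N$,
$x_2{\equiv}x_1^{N-1}$, $x_3{\equiv}x_2^{N-2}$, and so on, and it stops at rank $0$.

\begin{lemma}[Termination]
  \label{lem:term}
  If $\Gamma;s$ is prevalid, then every configuration $(\Gamma;s;t)$ terminates.
\end{lemma}

A \emph{ranked derivation} follows Figure~\ref{fig:rules} and treats ranks as the moves do.
The \textsc{App} rules push their operand with rank $N$. Rule \textsc{Me-Pro} requires
$x{\equiv}\alpha^{k+1}\in\Gamma$ and reduces $\alpha$ with the stack $\low{s}{k}$. All other
ranks pass unchanged from conclusion to premises. We shall see that every derivation can be
ranked when $N$ is large enough.

\paragraph*{Hidden variables}
The body of a redex $(\lambda x{\leq}a.u)\,v$ is reduced without $x$ in the context if the
redex is contracted, and with $x{\equiv}v$ if it is kept. We always record $x{\equiv}v$, and
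hide it from an edge that contracts the redex.

For $X\subseteq\dom(\Gamma)$, let $\hide{\Gamma}{X}$ be $\Gamma$ without the annotations of
the variables in $X$. An \emph{$X$-reduct} of a ranked $\Gamma;s$ is obtained by erasing the
ranks and replacing each entry $\alpha$ with some $\alpha'$ such that
$\hide{\Gamma}{X};\nil\vdash\alpha\re\alpha'$ has a ranked derivation. The central statement
says that a diagram can be closed with the same variables hidden on opposite edges.

\begin{proposition}[Joining]
  \label{prop:join}
  Let $(\Gamma;s;t_0)$ terminate, and let $\Gamma_i;s_i$ be an $X_i$-reduct of $\Gamma;s$
  for $i=1,2$. Suppose there are ranked derivations of
  \[
    \hide{\Gamma}{X_1};s\vdash t_0\re t_1
    \qquad\text{and}\qquad
    \hide{\Gamma}{X_2};s\vdash t_0\rx t_2 .
  \]
  If $\tri$ is $\leq$, suppose also that $X_2=\emptyset$ and that $\Gamma_2;s_2$ is
  $\Gamma;s$ without its ranks. Then there is $t_3$ such that, in the original unranked
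  system,
  \[
    \hide{\Gamma_1}{X_2};s_1\vdash t_1\rx t_3
    \qquad\text{and}\qquad
    \hide{\Gamma_2}{X_1};s_2\vdash t_2\re t_3 .
  \]
\end{proposition}

Lemmas~\ref{lem:comm} and~\ref{lem:diamond} are its two instances with
$X_1=X_2=\emptyset$.

\section{Related work}
\label{sec:related}

The only earlier proof we know of is that of Pasquale and Garc\'ia-P\'erez \cite{PG26}. The
idea of quantifying over reduced contexts is theirs. Our local diagrams, like theirs, follow
the Tait--Martin-L\"of method of parallel reduction \cite[Section~3.2]{Bar84}.

Our two devices also repair two points of their argument. First, they prove the diamond
property by induction on one of the two derivations. This does not cover \textsc{Me-Var}
against \textsc{Me-Pro}, the situation described in Section~\ref{sec:trans}, which can arise
in both orientations. Second, their Lemma~2 adds that if the derivation of $t_0\re t_1$ does
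not use \textsc{Me-Pro} on a variable $x$, then neither does that of $t_2\re t_3$. Take empty
stacks and
\[
  \Gamma=\Gamma_2=(x{\equiv}\T,\,y{\equiv}x),\qquad
  \Gamma_1=(x{\equiv}\T,\,y{\equiv}\T),\qquad
  t_0=t_1=y,\qquad t_2=x .
\]
The only possible $t_3$ is $\T$, and $t_2\re\T$ uses \textsc{Me-Pro} on $x$. Hiding is a
corrected form of this clause, in which the reduction of the context is restricted too.

Ranks adapt the labels of Hyland \cite{Hyl76} and Wadsworth \cite{Wad76} to a stack machine.
Proving confluence by labelling the given reductions, so that they fit in a terminating
calculus, is a classical idea; see L\'evy \cite{Lev76} and \cite[Chapter~14]{Bar84}. The
proof of Lemma~\ref{lem:term} is Tait's reducibility method \cite{Tai67}, in the form used in
Krivine's realisability, where terms are tested against stacks (see \cite{DRS19}). We borrow
these methods, but assume no theorem from these works.

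Takahashi \cite{Tak95} shortens confluence proofs by finding one term that all parallel
reducts of a given term reach in one step. MPSS has no such term in general. Let
$I=\lambda y{\leq}\T.y$. In $\varepsilon;\nil$, the term $(\lambda x{\leq}\T.x\,\T)\,I$
reduces to itself, to $I\,\T$, and to $(\lambda x{\leq}\T.(\lambda y{\leq}\T.\T)\,\T)\,I$.
The only common one-step reduct of the first two is $I\,\T$, which is not a one-step reduct
of the third.

\section{Future work}

Type safety is derived in \cite{PG26} from transitivity elimination together with a
conjecture on well-subtyping in covariant contexts. We do not address that conjecture, nor
commutation in Hutchins' original system. A mechanisation of the present proof would be a
useful base for work on either question.

\section{Conclusion}
\label{sec:conclusion}

Strong commutation and the diamond property of MPSS are two instances of one statement. Its
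proof follows the moves of the machine, and has one case each for variables, abstractions,
applications and contracted redexes.

\appendix

\section{Proofs of the results of the text}
\label{app:main}

Below, ``reflexivity'' and ``weakening'' refer to parts (b) and (d) of
Lemma~\ref{lem:struct}.

\begin{proof}[Proof of Lemmas~\ref{lem:comm} and~\ref{lem:diamond}]
  By Lemma~\ref{lem:struct}(a), $\Gamma;s$ is prevalid, so $\Gamma;s\rc\Gamma;s$ by
  reflexivity. For Lemma~\ref{lem:comm}, put $\Gamma_2;s_2=\Gamma;s$. A derivation of
  $\Gamma;s\rc\Gamma_i;s_i$ reduces each entry $\alpha$ to its counterpart $\alpha_i$, in a
  prefix of $\Gamma$ and with the empty stack. Weakening gives
  $\Gamma;\nil\vdash\alpha\re\alpha_i$.

  Let $N$ bound the heights of these finitely many derivations and of the two given
  reductions of $t_0$, and give rank $N$ to all definitions and stack elements of
  $\Gamma;s$. A derivation of height at most $h\leq N$ can be ranked whenever the ranks in
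  its conclusion are at least $h$. This follows by induction, because $h\geq1$ and the ranks
  in the premises are at least $h-1$. So all our derivations can be ranked, and each
  $\Gamma_i;s_i$ is an $\emptyset$-reduct. By Lemma~\ref{lem:term},
  Proposition~\ref{prop:join} applies with $X_1=X_2=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
  It suffices to show that $\leq$ is transitive in $\Gamma;s$. Let $p$ witness $u\leq t$ and
  let $q$ witness $t\leq v$. Then $t$ reaches $p$ by $m$ equivalence steps and $q$ by $n$
  subtyping steps. Since $\Gamma;s\rc\Gamma;s$, Lemma~\ref{lem:comm} fills the $m\times n$
  rectangle square by square. Its far corner is reached from $p$ by subtyping steps and from
  $q$ by equivalence steps, so it witnesses $u\leq v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:term}]
  By recursion on $k$, call $\alpha^k$ \emph{safe in} $\Gamma$ if $(\Gamma';s';\alpha)$
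  terminates for every extension $\Gamma'$ of $\Gamma$ and every stack $s'$ whose elements
  have rank less than $k$ and are safe in $\Gamma'$. Safety is preserved by extending the
  context and by lowering the rank. Say that a variable is \emph{safely annotated} in
  $\Gamma$ if it has a subtype annotation or a safe definition there. We claim, for all
  $\Gamma$, $s$ and $t$:
  \begin{quote}
    If the free variables of $t$ are safely annotated in $\Gamma$ and the elements of $s$
    are safe in $\Gamma$, then $(\Gamma;s;t)$ terminates.
  \end{quote}
  The claim for $t$ implies that $t^k$ is safe, for every $k$, whenever the free variables
  of $t$ are safely annotated. We prove the claim by induction on $t$, checking that every
  move leads to a terminating configuration. There is no move from $\T$.
  \begin{description}
  \item[Case $x$:] A move leads to $(\Gamma;\low{s}{k};\alpha)$ with $\alpha^{k+1}$ safe.
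    The elements of $\low{s}{k}$ are safe and have rank less than $k+1$, so this
    configuration terminates.
  \item[Case $u\,v$:] By the hypothesis for $v$, the configuration $(\Gamma;\nil;v)$
    terminates and $v^N$ is safe. The hypothesis for $u$ then applies to
    $(\Gamma;v^N{::}s;u)$.
  \item[Case $\lambda x{\leq}a.u$:] The hypothesis for $a$ applies to $(\Gamma;\nil;a)$. The
    move to the body annotates $x$ safely, so the hypothesis for $u$ applies to its result.
  \end{description}
  Now let $\Gamma;s$ be prevalid. We may assume $\fv(t)\subseteq\dom(\Gamma)$, since adding
  $z{\leq}\T$ for a missing variable $z$ does not affect the moves. Going through $\Gamma$
  from left to right, the claim shows that all its variables are safely annotated. Hence the
  elements of $s$ are safe, and $(\Gamma;s;t)$ terminates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:join}]
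  We use well-founded induction on $(\Gamma;s;t_0)$, assuming the statement for all
  configurations reached in one or more moves. At each configuration we treat $\equiv$
  before $\leq$. \emph{Side $i$} is the given derivation from $t_0$ to $t_i$, and $j$ denotes
  the index other than $i$. For an entry $\alpha$ of $\Gamma;s$, we write $\alpha_i$ for its
  counterpart in $\Gamma_i;s_i$.

  \emph{Prevalidity.} Each $\hide{\Gamma}{X_j};s$ is prevalid by Lemma~\ref{lem:struct}(a).
  Let $\alpha$ be one of its entries, and let $S$ be the set of variables that prevalidity
  allows $\alpha$ to mention. The definitions of members of $S$ have their free variables in
  $S$, so $\fv(\alpha_i)\subseteq S$ by Lemma~\ref{lem:struct}(c). Hence the extended
  contexts $\hide{\Gamma_i}{X_j};s_i$ of the conclusion are prevalid.

  \emph{Trivial cases.} If side 2 ends with \textsc{Ms-Equ}, apply the statement for
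  $\equiv$ to its premise and finish with \textsc{Ms-Equ}. Next, terms of the form $\T$ or
  $\T\,v$ reduce to $\T$. So $t_3=\T$ works if $\tri$ is $\leq$ and $t_2$ has such a form,
  using \textsc{Ms-Top} on $t_1$. It also works if $t_0$ has such a form, since then so do
  $t_1$ and $t_2$. We exclude these cases from now on.

  \emph{Operands and annotations.} Let $w$ be the operand or the annotation of $t_0$, and
  let the last rule of side $i$ turn it into $w_i$. There is $w_3$ such that
  \begin{equation}
    \label{eq:side}
    \hide{\Gamma_2}{X_1};\nil\vdash w_2\re w_3
    \quad\text{and}\quad
    \begin{cases}
      \hide{\Gamma_1}{X_2};\nil\vdash w_1\re w_3 & \text{if $\tri$ is $\equiv$,}\\
      w_1=w_3 & \text{if $\tri$ is $\leq$.}
    \end{cases}
  \end{equation}
  For $\equiv$ this is the induction hypothesis at $(\Gamma;\nil;w)$. For $\leq$ we have
  $w_2=w$ and $\Gamma_2=\Gamma$, so $w_3=w_1$ works.

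  When a move adds $w$ to $\Gamma;s$, we add $w_i$ at the same place in $\Gamma_i;s_i$. The
  result is again a reduct: weakening carries the derivations for the entries to the context
  of the corresponding premise of side $i$, which is prevalid by Lemma~\ref{lem:struct}(a).
  The extra assumption for $\leq$ is preserved because $w_2=w$. Four cases remain.

  \begin{description}
  \item[Case $t_0=x$:] If both sides are \textsc{Me-Var}, take $t_3=x$.

    If side 2 is \textsc{Ms-Pro}, then $x{\leq}a\in\Gamma$ and $t_2=a$. As $x$ has no
    definition, $t_1=x$. Take $t_3=a_1$. Then $x\rs a_1$ by \textsc{Ms-Pro}, and
    $\hide{\Gamma}{X_1};s\vdash a\re a_1$ by weakening.

    Otherwise $\tri$ is $\equiv$ and some side uses \textsc{Me-Pro}, with
    $x{\equiv}\alpha^{k+1}\in\Gamma$. For each $i$ we have a ranked derivation of
    \[
      \hide{\Gamma}{X_i};\low{s}{k}\vdash\alpha\re b_i .
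    \]
    If side $i$ is \textsc{Me-Pro}, it is the premise, and $b_i=t_i$. If side $i$ is
    \textsc{Me-Var}, it is the weakening of $\alpha\re\alpha_i$, and $b_i=\alpha_i$. The
    induction hypothesis at $(\Gamma;\low{s}{k};\alpha)$, with the same reducts, gives $t_3$
    with $\hide{\Gamma_i}{X_j};s_i\vdash b_i\re t_3$. For a \textsc{Me-Pro} side this is the
    required step. If side $i$ is \textsc{Me-Var}, then side $j$ uses the definition of $x$,
    so $x\notin X_j$. Thus $x{\equiv}\alpha_i\in\hide{\Gamma_i}{X_j}$, and \textsc{Me-Pro}
    gives $x\re t_3$.

  \item[Case $t_0=\lambda x{\leq}a.u$:] Both sides end with a \textsc{Fun} rule if $s$ is
    empty, and with an \textsc{FOp} rule otherwise. So $t_i=\lambda x{\leq}a_i.u_i$. Apply
    the induction hypothesis after the move to the body. The reduct $\Gamma_i;s_i$ gains
    $x{\leq}a_i$ in the first situation; in the second, the head of $s_i$ becomes the
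    definition of $x$. This joins $u_1$ and $u_2$ at some $u_3$. With $a_3$ from
    \eqref{eq:side}, the same two rules join $t_1$ and $t_2$ at $\lambda x{\leq}a_3.u_3$.

  \item[Case $t_0=u\,v$, neither side ending with \textsc{Me-Bet}:] Both sides end with an
    \textsc{App} rule, so $t_i=u_i\,v_i$. The induction hypothesis at $(\Gamma;v^N{::}s;u)$,
    with reducts $\Gamma_i;v_i{::}s_i$, joins $u_1$ and $u_2$ at some $u_3$. With $v_3$ from
    \eqref{eq:side}, the same two rules join $t_1$ and $t_2$ at $u_3\,v_3$.

  \item[Case $t_0=(\lambda x{\leq}a.u)\,v$, some side ending with \textsc{Me-Bet}:] Say that
    such a side \emph{contracts}. A side that does not contract ends with an \textsc{App}
    rule, and reduces the operator by an \textsc{FOp} rule or by \textsc{Ms-Equ} applied to
    \textsc{Me-FOp}. (Rule \textsc{Ms-Top} would give $t_2=\T\,v$, which is excluded.) In the
    \textsc{Ms-Equ} situation, apply \textsc{Ms-Equ} to the premise for the body.

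    Put $Y_i=X_i\cup\{x\}$ if side $i$ contracts, and $Y_i=X_i$ otherwise. Side $i$ then
    provides a ranked step of its own kind from $u$ to some $u_i$ in
    $\hide{(\Gamma,x{\equiv}v^N)}{Y_i};s$. If $\tri$ is $\leq$, only side 1 contracts, so
    $Y_2=\emptyset$. The configuration $(\Gamma,x{\equiv}v^N;s;u)$ is two moves away, and the
    induction hypothesis gives $u_3$ and steps of the required kinds
    \[
      \text{from $u_i$ to $u_3$ in}\quad\hide{(\Gamma_i,x{\equiv}v_i)}{Y_j};s_i .
    \]
    Take $v_3$ from \eqref{eq:side} and put $t_3=\cas{u_3}{x}{v_3}$.

    If side $i$ contracts, then $t_i=\cas{u_i}{x}{v_i}$, and Lemma~\ref{lem:subst} gives the
    step to $t_3$. When $\tri$ is $\leq$, that lemma needs $v_1\re v_1$, which holds by
    reflexivity since $\Gamma_1,x{\equiv}v_1;s_1$ is prevalid.

    If side $i$ does not contract, then $t_i=(\lambda x{\leq}a_i.u_i)\,v_i$ for some $a_i$,
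    and the step required is an equivalence step. Side $j$ contracts, so $x\in Y_j$ and we
    have $\hide{\Gamma_i}{X_j};s_i\vdash u_i\re u_3$. Rule \textsc{Me-Bet} gives
    $t_i\re t_3$. \qedhere
  \end{description}
\end{proof}

\section{Auxiliary lemmas}
\label{app:aux}

\begin{lemma}[Structural properties]
  \label{lem:struct}
  The following hold both for ordinary and for ranked derivations.
  \begin{description}
  \item[(a)] If $\Gamma;s\vdash u\rx u'$, then $\Gamma;s$ is prevalid.
  \item[(b)] If $\Gamma;s$ is prevalid and $\fv(u)\subseteq\dom(\Gamma)$, then
    $\Gamma;s\vdash u\re u$.
  \item[(c)] Let $\Gamma;s\vdash u\re u'$. Suppose that $S\supseteq\fv(u)\cup\fv(s)$, and
    that $\fv(\alpha)\subseteq S$ whenever $x\in S$ and $x{\equiv}\alpha\in\Gamma$. Then
    $\fv(u')\subseteq S$.
  \item[(d)] Let $\Gamma;s\vdash u\re u'$ and let $\Gamma';s'$ be prevalid. Suppose that
    $\dom(\Gamma)\subseteq\dom(\Gamma')$, that every definition of $\Gamma$ is in $\Gamma'$,
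    and that $s$ is a prefix of $s'$, ranks included. Then $\Gamma';s'\vdash u\re u'$.
  \end{description}
\end{lemma}
\begin{proof}
  Part (b) is by induction on $u$, using \textsc{Me-Var}, \textsc{Me-Top}, \textsc{Me-App},
  \textsc{Me-Fun} and \textsc{Me-FOp}. The other parts are by induction on the derivation.

  For (a), a rule with no prevalidity premise has a premise in $\Gamma;s$, possibly with an
  entry added or with the head of $s$ turned into the definition of a fresh variable.
  Prevalidity of that extended context implies prevalidity of $\Gamma;s$.

  For (c), add the bound variable to $S$ on entering a body. The assumptions then hold for
  every premise, and the conclusion binds that variable or substitutes for it.

  For (d), reapply the last rule. The one exception is \textsc{Me-Fun} when
  $s'=\alpha::s''$. There the induction hypothesis takes the body from
  $\Gamma,x{\leq}t;\nil$ to $\Gamma',x{\equiv}\alpha;s''$, and we use \textsc{Me-FOp}. An
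  entry added in a premise has its free variables in $\dom(\Gamma)$ by (a), so prevalidity
  is maintained. For ranked \textsc{Me-Pro}, note that $\low{s}{k}$ is a prefix of
  $\low{s'}{k}$.
\end{proof}

\begin{lemma}[Substitution]
  \label{lem:subst}
  Let $\Gamma;\nil\vdash v\re v'$, where $v'=v$ if $\tri$ is $\leq$. Let $x\notin\dom(\Delta)$
  be fresh for $\Gamma$ and $v$, and let $E$ be either empty or $x{\equiv}v$. If
  $\Gamma,E,\Delta;s\vdash u\rx u'$, then
  \[
    \Gamma,\cas{\Delta}{x}{v};\cas{s}{x}{v}\vdash\cas{u}{x}{v}\rx\cas{u'}{x}{v'} .
  \]
\end{lemma}
\begin{proof}
  The new extended context is prevalid. Indeed, by Lemma~\ref{lem:struct}(a), if $E$ is empty
  then $x$ is free in neither $\Delta$ nor $s$, and otherwise $\fv(v)\subseteq\dom(\Gamma)$.
  We use induction on the derivation.
  \begin{description}
  \item[\textsc{Me-Var} on $x$:] Weaken $v\re v'$.
  \item[\textsc{Me-Pro} on $x$:] The premise is $v\re u'$. Since
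    $\cas{v}{x}{v}=v=\cas{x}{x}{v}$, its induction hypothesis is the claim.
  \item[\textsc{Me-Pro} or \textsc{Ms-Pro} on $y\neq x$:] The entry $a$ of $y$ has become
    $\cas{a}{x}{v}$. Reapply the rule, using the induction hypothesis for \textsc{Me-Pro} and
    $v'=v$ for \textsc{Ms-Pro}.
  \item[Other rules:] Reapply the rule to the induction hypotheses, adding any new annotation
    to $\Delta$. In the subtyping rules, $v'=v$ ensures that an unchanged operand or
    annotation stays unchanged. For \textsc{Me-Bet} with fresh parameter $y$, use
    $\cas{\cas{b}{y}{c}}{x}{v'}=\cas{\cas{b}{x}{v'}}{y}{\cas{c}{x}{v'}}$. \qedhere
  \end{description}
\end{proof}

\begin{remark}
  We have taken \textsc{Me-Bet} as printed in \cite{PG26}, where $x$ is not annotated in the
  first premise. Prevalidity then blocks some contractions, such as that of $\omega\,\T$. One
  may prefer to derive that premise in $\Gamma,x{\leq}t;s$. Equivalence reduction never reads
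  a subtype annotation. So, for prevalid $\Gamma;s$ and terms with free variables in
  $\dom(\Gamma)$, this variant is the relation obtained by dropping every prevalidity premise
  from Figure~\ref{fig:rules}. Our proof covers it too. Apart from the application of
  Lemma~\ref{lem:term} to the initial context, we use prevalidity only to meet such premises,
  and those checks can then be omitted.
\end{remark}

\end{document}
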